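# Nonlinear Amplification of Gravitational Waves During Inflation in Brans-Dicke Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brans-Dicke theory admits exponential inflation with $p=\alpha\rho$ and $\alpha>0$, and Berman and Trevisan found that linearized gravitational waves then grow as $e^{3\alpha Ht}$. We treat this problem in the full field equations, with no symmetry, for any finite superposition of initially weak waves. In the limit of small initial amplitude, the true strain is related to the linear one by $|h|=h_*\,\mathrm{arcsinh}(|h_{\rm lin}|/h_*)$, where $h_*$ depends only on $\alpha$. For $\alpha<(2\sqrt{13}-7)/3$, and for all $\alpha<1/3$ if the wave is plane and linearly polarized, we follow the solution to its end. Wherever the growing mode does not vanish, the strain and the curvature become infinite after a finite proper time, which we compute.

PACS 98.80.Cq, 04.30.-w, 04.50.Kd, 04.20.Dw

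## 1 Introduction

In General Relativity, a flat universe with an exponential scale factor requires $p=-\rho$, and its gravitational waves freeze outside the horizon. In Brans-Dicke theory the same scale factor is compatible with positive pressure. Berman and Trevisan [1] applied the wave equation of Barrow, Mimoso and de Garcia Maia [2] to such a phase, due to Berman and Som, and obtained a tensor mode growing as $e^{3\alpha Ht}$. Mylova et al. [3] later developed this kind of growth into a general mechanism for scalar-tensor inflation. These calculations are linear, so they cease to apply just when the amplification becomes large.

Beyond linear order, the Bianchi I solutions are known in closed form; see Mimoso and Wands [4]. Inhomogeneous models have been treated by formal gradient expansions [5]. There are also theorems on Kasner-like singularities without symmetry, which start from the singularity [6] or from data already near a Kasner regime [7,8]. In those theorems the fluid, if present, is not coupled to the scalar field. To our knowledge, no earlier result carries weak waves of arbitrary wavelength through the amplification and into the nonlinear regime.

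We shall do this, with error bounds. At each point the solution follows a Bianchi I orbit, of the family in [4], selected by the linear growing mode at that point. Under an explicit condition it then reaches a curvature singularity in finite proper time. We borrow the use of the scalar field as a clock from [8], normalized orthonormal frames from [9], and the shrinking radius of analyticity from the Cauchy-Kovalevskaya theory [10].

## 2 Derivation of the Nonlinear Amplification

The field equations are

$$R_{\mu\nu}=\frac{8\pi}{\phi}\Big(T_{\mu\nu}-\frac{1+\omega}{2\omega+3}Tg_{\mu\nu}\Big)+\omega\frac{\nabla_\mu\phi\nabla_\nu\phi}{\phi^2}+\frac{\nabla_\mu\nabla_\nu\phi}{\phi},\qquad \Box\phi=\frac{8\pi T}{2\omega+3},\tag{1}$$

with $T_{\mu\nu}=\rho[(1+\alpha)u_\mu u_\nu+\alpha g_{\mu\nu}]$ and $\nabla^\mu T_{\mu\nu}=0$. Let $0<\alpha<1$, $\alpha\ne1/3$, and put

$$\lambda=3\alpha,\qquad \beta=3+\lambda,\qquad w=\frac{\lambda(1+\lambda)}{1-\alpha},\qquad \omega=-\frac{4}{3(1-\alpha^2)}.\tag{2}$$

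These constants satisfy

$$\frac{w(1-\lambda)}{\beta(2\omega+3)}=\lambda,\qquad \frac{w[1+\omega(1-\alpha)]}{2\omega+3}=-\lambda,\qquad w=3-3\beta-\frac{\omega\beta^2}{2}.\tag{3}$$

By (3), the equations are solved by $a=e^{Ht}$, $\phi=\phi_0e^{-\beta Ht}$, $8\pi\rho=wH^2\phi$. This is the exponential phase of [1]. Our constants replace relations (14) and (15) of that paper, which do not enter its wave equation. The theory is ghost-free, $2\omega+3>0$, when $\alpha<1/3$. From now on $H=1$.

For a perturbed solution, define the time $s$, the lapse $N$ and the strain matrix $h$ by

$$\phi=\phi_0e^{-\beta s},\qquad g=-N^2ds^2+\gamma_{ij}dx^idx^j,\qquad \gamma=e^{2s}\exp h .$$

Let $t=\int_0^sN\,ds$ be the proper time of the normal observers, and $\Theta$ their expansion tensor. Put

$$Y=N\Theta-I,\qquad \Omega=e^{\ell}=\frac{8\pi\rho N^2}{w\phi}.$$

On the background, $h=Y=0$ and $N=\Omega=1$. For a symmetric matrix we write $|h|^2=\mathrm{tr}\,h^2$.

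**Linear waves.** Let $\psi=\sum_{\mathbf k}\psi_{\mathbf k}(s)e^{i\mathbf k\cdot\mathbf x}$ be a real, finite sum of transverse traceless modes with $\mathbf k\neq0$, each obeying the linear equation of [1,2],

$$\psi_{\mathbf k}''-\lambda\psi_{\mathbf k}'+k^2e^{-2s}\psi_{\mathbf k}=0.\tag{4}$$

Its solutions are $z^{-\nu}J_\nu(z)$ and $z^{-\nu}Y_\nu(z)$, with $z=ke^{-s}$ and $\nu=\lambda/2$. Hence $\psi=O(e^{\lambda s})$, and integration of (4) gives

$$\tfrac12e^{-\lambda s}\partial_s\psi=S(x)+O(e^{-2s})\tag{5}$$

for a traceless matrix $S(x)$. The Wronskian with $z^{-\nu}J_\nu$, multiplied by $e^{-\lambda s}$, is constant. This gives the Fourier coefficients of $S$:

$$S_{\mathbf k}=\tfrac12\Gamma(1+\nu)(2/k)^\nu\big[J_\nu(k)\psi'_{\mathbf k}(0)-kJ_{\nu+1}(k)\psi_{\mathbf k}(0)\big].$$

The growing part of the linear wave $\varepsilon\psi$ is $h_{\rm lin}=(2\varepsilon/\lambda)e^{\lambda s}S$.

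As data for the nonlinear equations at $s=0$ we take

$$N=1,\qquad h=\varepsilon\psi,\qquad Y=\tfrac12\varepsilon\,\partial_s\psi,\tag{6}$$

where $Y$ is referred to the frame $\exp(-\varepsilon\psi/2)$. The constraints then fix the density and velocity of the fluid, as shown below.

**The result.** Define

$$h_*=\frac{2\sqrt{2w}}{\lambda},\qquad \xi=\frac{|h_{\rm lin}|}{h_*},\qquad \Sigma=\sqrt{2w}\,\frac{S}{|S|},\qquad \mu=\min\Big\{\frac12,\frac1{4\lambda}\Big\},$$

and the profile

$$\bar h=\frac2\lambda\,\Sigma\,\mathrm{arcsinh}\,\xi,\qquad \bar Y=\frac{\xi\,\Sigma}{\sqrt{1+\xi^2}},\qquad \bar\Omega=e^{\bar\ell}=\bar N^2=\frac1{1+\xi^2}.\tag{7}$$

Thus $|\bar h|=h_*\,\mathrm{arcsinh}(|h_{\rm lin}|/h_*)$. The profile is an analytic function of $\varepsilon e^{\lambda s}S$, including where $S=0$. Below, $C$ denotes constants independent of $\varepsilon$ and $s$.

**Theorem.** *The analytic solution with data (6) has the following properties for sufficiently small $\varepsilon>0$.*

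*(i) Fix a compact set of positions and any number $\zeta_1$. On that set the solution exists while $\varepsilon e^{\lambda s}\le\zeta_1$, and*

$$|h-\bar h|+|Y-\bar Y|+|\Omega-\bar\Omega|+|N-\bar N|\le C\varepsilon^\mu .$$

*(ii) Suppose that $S(x_0)\ne0$ and that the eigenvalues of $\Sigma(x_0)$ satisfy*

$$\lambda-1<\Sigma_i<\tfrac12(1+\lambda).\tag{8}$$

*Then, on a neighbourhood of $x_0$ independent of $\varepsilon$, the solution exists for all $s\geq0$, and $|Y-\bar Y|+|\Omega-\bar\Omega|\le C\varepsilon^\mu$ throughout. It ends at the finite proper time*

$$t_*(x)=\frac1\lambda\ln\frac{\lambda h_*}{\varepsilon|S(x)|}+O(\varepsilon^\mu).\tag{9}$$

*As $t\to t_*$ the following limits exist, where $R$ is the spacetime Ricci scalar:*

$$\frac{|h|}{-\ln(t_*-t)}\to h_*+O(\varepsilon^\mu),\qquad (t_*-t)\Theta\to\frac{I+\Sigma}{\lambda}+O(\varepsilon^\mu),\qquad (t_*-t)^2R\to\frac{12(1+\alpha)}{(1-\alpha)\lambda^2}+O(\varepsilon^\mu).\tag{10}$$

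*(iii) The conclusion of (ii) holds at every point where $S\ne0$ in each of these cases:*

- *arbitrary waves, with $\alpha<(2\sqrt{13}-7)/3\approx0.070$;*
- *a linearly polarized plane wave, with $\alpha<1/3$;*
- *a circularly polarized standing wave, with $\alpha<(2\sqrt7-5)/3\approx0.097$.*

*For the last wave the threshold is sharp: the conclusion fails for larger $\alpha$.*

We first reduce (1) to a first-order system. We then estimate it in two stages, before and after the wave becomes nonlinear.

**The reduced equations.** Let $e_a$ be a Fermi-propagated orthonormal spatial frame, and let $u_a$ be the components of the fluid four-velocity in it. Put

$$K=I+Y,\qquad E_a=Ne_a,\qquad A_a=E_a(\ln N),\qquad [E_a,E_b]=c_{abc}E_c,\qquad Z=(A,c,u).$$

We call a *gradient term*, written $\mathcal G$, any finite sum of terms of the form

$$\chi\,Z\,Z\qquad\text{or}\qquad \chi\,E_a(V).$$

Here each $Z$ stands for a component, $V$ is a component of $(Y,\ell,Z)$, and $\chi$ is polynomial in $(Y,\Omega)$ and holomorphic in $u$ near $u=0$. The frame $e_a$ has structure functions $N^{-1}(c_{abc}-A_a\delta_{bc}+A_b\delta_{ac})$. Therefore $N^2\,{}^{(3)}\!R_{ab}$ and $ND_aD_bN$ are gradient terms.

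Write $q=\partial_s\ln N$. Since $\phi$ is constant on each slice, $N^2\Box\phi=\beta\phi(\mathrm{tr}K-\beta-q)$. The scalar equation and (3) give, exactly,

$$q=\mathrm{tr}\,Y+\lambda(\Omega-1).\tag{11}$$

Using $\nabla_a\nabla_b\phi=\beta\phi K_{ab}/N^2$ and (3), the spatial components of (1) become

$$\partial_sK+(\mathrm{tr}K-\beta-q)K=-\lambda\Omega I+(1+\alpha)w\Omega\,u\otimes u-N^2\,{}^{(3)}\!\mathrm{Ric}+NDDN.\tag{12}$$

The Hamiltonian constraint is

$$w\Omega\big[1+(1+\alpha)|u|^2\big]=w-(1+\lambda)\mathrm{tr}\,Y+\tfrac12\big[(\mathrm{tr}\,Y)^2-\mathrm{tr}\,Y^2\big]+\tfrac12N^2\,{}^{(3)}\!R.\tag{13}$$

On the initial slice, where $N=1$, the momentum constraint is

$$(1+\alpha)w\Omega\sqrt{1+|u|^2}\,u_a=D_a\mathrm{tr}\,Y-D_bY_{ab}.$$

For the data (6), the right sides of the constraints are $w+O(\varepsilon^2)$ and $O(\varepsilon^2)$, because $\psi$ is transverse and traceless. The inverse function theorem then gives analytic $\Omega=1+O(\varepsilon^2)$ and $u=O(\varepsilon^2)$.

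The fluid equations are

$$u^\nu\nabla_\nu\ln\rho+(1+\alpha)\nabla_\nu u^\nu=0,\qquad (1+\alpha)u^\nu\nabla_\nu u_\mu+\alpha(\nabla_\mu+u_\mu u^\nu\nabla_\nu)\ln\rho=0 .$$

After multiplication by $N$, the matrix of time derivatives depends only on $u$ and is invertible at $u=0$. Solving for these derivatives,

$$\partial_s\ln\rho=-(1+\alpha)\mathrm{tr}K+\mathcal G,\qquad \partial_su_a=\alpha(\mathrm{tr}K)u_a-K_{ab}u_b-A_a-\frac{\alpha}{1+\alpha}E_a(\ln\rho)+\mathcal G,$$

where $E_a(\ln\rho)=E_a(\ell)-2A_a$. The first equation and (11) give

$$\partial_s\ell=(1-\alpha)\mathrm{tr}\,Y+2\lambda(\Omega-1)+\mathcal G.$$

In this equation we eliminate $\Omega-1$ by means of (13). This step removes a constraint-violating mode that would grow as $e^{2\lambda s}$.

Finally, $\partial_sE_a=-P_{ab}E_b$ with $P=(1-q)I+Y$. Differentiating the definitions of $A$ and $c$, and collecting the equations, we obtain

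$$\begin{aligned}
\partial_sY&=\lambda\Omega Y+\mathcal G,\\
\partial_s\ell&=f(Y)+\mathcal G,\\
\partial_sE_a&=-P_{ab}E_b,\\
\partial_sA_a&=-P_{ab}A_b+\mathcal G,\\
\partial_sc_{abc}&=-P_{ad}c_{dbc}-P_{bd}c_{adc}+P_{cd}c_{abd}+\mathcal G,\\
\partial_su_a&=(\lambda-1+\alpha\,\mathrm{tr}\,Y)u_a-Y_{ab}u_b-\tfrac{1-\alpha}{1+\alpha}A_a+\mathcal G,
\end{aligned}\tag{14}$$

where

$$f(Y)=-(1-\alpha)\mathrm{tr}\,Y+\frac\lambda w\big[(\mathrm{tr}\,Y)^2-\mathrm{tr}\,Y^2\big].$$

Since $\partial_s\xi=\lambda\xi$ and $\mathrm{tr}\,\Sigma^2=2w$, the profile (7) solves (11) and (14) with the gradient terms deleted, if we take $\bar Z=0$ and $\bar E=e^{-s}\bar N\exp(-\bar h/2)$. The trace of (1) gives one more exact relation:

$$N^2R=\frac{12(1+\alpha-2\alpha\Omega)}{1-\alpha}.\tag{15}$$

**Norms and existence.** Fix a real point $x_0$. For $F=\sum_mF_m(x-x_0)^m$, put

$$\|F\|_r=\sum_m|F_m|\,r^{|m|},\qquad \|F\|_r'=\partial_r\|F\|_r,$$

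where $|\cdot|$ is a fixed norm on the coefficients. Products and holomorphic functions of small arguments obey the usual bounds, with constants independent of $r$. Moreover,

$$\|\partial_iF\|_r\le\|F\|'_r\le d^{-1}\|F\|_{r+d}\qquad(d>0).$$

If $r$ decreases with time, the derivative of $\|F\|_r$ contains the negative term $\dot r\|F\|'_r$, which we use to absorb spatial derivatives. Time derivatives of norms are upper right derivatives.

The estimates (18) and (23) below also prove existence. Replace the data and the right sides of the equations by their Taylor polynomials of degree $n$ at $x_0$. This gives ordinary differential equations. Truncation does not increase the norms and commutes with constant matrices, so the estimates hold uniformly in $n$. By the theorems of Montel and Arzelà-Ascoli, a subsequence converges to a solution that is holomorphic on the polydisc of radius $r(s)$ and obeys the same bounds.

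Such solutions are locally unique [10]. They therefore coincide locally with Cauchy-Kovalevskaya solutions, and are analytic in $s$ too. The data satisfy the constraints, so (1) has a local analytic solution, and its variables obey (14). By uniqueness our solution satisfies (1) near $s=0$, and by analyticity it does so everywhere. For the same reason, solutions constructed at different points $x_0$ agree on overlaps.

**First stage.** Put $X=(Y,\ \ell,\ e^sE-I,\ e^{s/2}Z)$. Every spatial derivative in (14) is multiplied by $E$, so the system takes the form

$$\partial_sX=LX+Q(s,X)+e^{-s/2}B^i(s,X)\,\partial_iX.\tag{16}$$

Here $Q$ and $B^i$ are holomorphic and bounded on a fixed ball about $X=0$, uniformly in $s\ge0$, and $Q=O(|X|^2)$.

The constant matrix $L$ is block triangular. Its $Y$ block is $\lambda I$, and its other eigenvalues are $0$, $-\frac12$ and $\lambda-\frac12$. Hence $e^{-\lambda s}e^{sL}$ is bounded for $s\ge0$. We use the coefficient norm $\sup_{s\ge0}e^{-\lambda s}|e^{sL}X|$, in which $e^{sL}$ has operator norm at most $e^{\lambda s}$.

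Choose $M$ so that $\|Q\|\le M\|X\|^2$ and $\|B^i\partial_iF\|\le M\|F\|'$ whenever $\|X\|$ is small. With $r(s)=1+2Me^{-s/2}$ the derivative term is absorbed, and

$$\frac{d}{ds}\|X\|_r\le\lambda\|X\|_r+M\|X\|_r^2.\tag{17}$$

The waves are entire functions, so $\|X(0)\|_{r(0)}\le C\varepsilon$, whatever their wavelengths. Write $\zeta=\varepsilon e^{\lambda s}$. Integrating (17), we find a small $\delta>0$, independent of $\varepsilon$ and $x_0$, such that

$$\|X\|_{r(s)}\le C\zeta\qquad\text{for }\zeta\le\delta.\tag{18}$$

We next compare $X$ with the profile $\bar X$, which solves $\partial_s\bar X=L\bar X+Q(s,\bar X)$. Decreasing $\delta$ if necessary, we have in the norm $\|\cdot\|_{r(0)}$

$$\bar X=\zeta\bar X_1+O(\zeta^2),\qquad \bar X_1=(S,0,-S/\lambda,0),\qquad L\bar X_1=\lambda\bar X_1 .$$

The linear wave gives a solution $X_1=(\frac12\partial_s\psi,\,0,\,-\frac12\psi,\,e^{s/2}Z_1)$ of the linearization of (16). The only nonzero part of $Z_1$ is $c_{abc}=-\frac12e^{-s}(\partial_a\psi_{bc}-\partial_b\psi_{ac})$. Put $\kappa=\lambda\mu=\min\{\lambda/2,1/4\}$. By (5),

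$$\|X_1-e^{\lambda s}\bar X_1\|_{r(0)}\le Ce^{(\lambda-\kappa)s}.\tag{19}$$

Now let $W=X-\bar X-\varepsilon(X_1-e^{\lambda s}\bar X_1)$. Then $W(0)=O(\varepsilon^2)$, and

$$\partial_sW=LW+Q(s,X)-Q(s,\bar X)+e^{-s/2}\Big\{B^i(s,0)\,\partial_i\big(W+\bar X-\zeta\bar X_1\big)+\big[B^i(s,X)-B^i(s,0)\big]\partial_iX\Big\}.$$

We measure $W$ at the radius $r(s)-\frac12$, where $\|X\|'\le C\zeta$ by (18). The term containing $\partial_iW$ is absorbed as before, and the rest of the braces is $O(\zeta^2)$. By (19),

$$\|Q(s,X)-Q(s,\bar X)\|\le C\zeta\big(\|W\|+\zeta e^{-\kappa s}\big).$$

Therefore

$$\frac d{ds}\|W\|\le(\lambda+C\zeta)\|W\|+C\zeta^2e^{-\kappa s}.$$

Since $\int\zeta\,ds\le\delta/\lambda$ and $\kappa<\lambda$, Gronwall's inequality gives $\|W\|\le C\zeta^2e^{-\kappa s}$. Let $s_\varepsilon$ be the time at which $\zeta=\delta$. We have shown that

$$\|X-\bar X\|_{1/2}\le C\varepsilon e^{(\lambda-\kappa)s}\le C\varepsilon^\mu\qquad(0\le s\le s_\varepsilon).\tag{20}$$

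At $s=s_\varepsilon$ we also have $\|Z\|_{1/2}+\|E\|_{1/2}\le C\varepsilon^\mu$, because $e^{-s_\varepsilon}=(\varepsilon/\delta)^{1/\lambda}$.

**Second stage.** Let $\tau=s-s_\varepsilon$. As a function of $(\tau,x)$, the profile (7) does not depend on $\varepsilon$. Assume first the hypotheses of (ii), and write $\Sigma_0=\Sigma(x_0)$. On a small polydisc, of radius $r_0\le\frac12$, the function $\mathrm{tr}\,S^2$ stays close to its positive central value. Hence, for all $\tau\ge0$,

$$\|\bar\Omega\|+\|\bar Y-\Sigma\|\le Ce^{-2\lambda\tau},\qquad \|\bar Y\|+\|\bar Y\|'+\|\bar\ell\|'\le C .$$

We now treat $\Omega$ as a separate unknown, with $\partial_\tau\Omega=\Omega\,(f(Y)+\mathcal G)$. This preserves the relation $\Omega=e^\ell$, and $\ell$ then enters the equations only through its derivatives. Subtracting the profile,

$$\begin{aligned}
\partial_\tau(Y-\bar Y)&=\lambda(\Omega-\bar\Omega)Y+\lambda\bar\Omega(Y-\bar Y)+\mathcal G,\\
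\partial_\tau(\ell-\bar\ell)&=f(Y)-f(\bar Y)+\mathcal G,\\
\partial_\tau(\Omega-\bar\Omega)&=f(Y)(\Omega-\bar\Omega)+\bar\Omega\,[f(Y)-f(\bar Y)]+\mathcal G.
\end{aligned}\tag{21}$$

Let $\Lambda(Y,\Omega)$ be the matrix acting on $(\Omega-\bar\Omega,Z,E)$ that consists of $f(Y)$ and the explicit linear terms in the last four lines of (14). At $(Y,\Omega)=(\Sigma_0,0)$ we have $P=(1+\lambda)I+\Sigma_0$. In an eigenframe of $\Sigma_0$ the matrix $\Lambda$ is triangular, with the following eigenvalues.

| Variables | Eigenvalues |
|---|---|
| $\Omega-\bar\Omega$ | $-2\lambda$ |
| $E$, $A$, and $c_{abc}$ with a repeated index | $-(1+\lambda+\Sigma_i)$ |
| $c_{abc}$ with distinct indices | $-(1+\lambda-2\Sigma_i)$ |
| $u$ | $-(1-\lambda+\Sigma_i)$ |

By (8), all of them are at most $-6\eta$ for some $\eta>0$. Define

$$U=\big(Y-\bar Y,\ e^{-\eta\tau}(\ell-\bar\ell),\ U_2\big),\qquad U_2=\big(e^{\eta\tau}(\Omega-\bar\Omega),\ e^{2\eta\tau}Z,\ e^{4\eta\tau}E\big).$$

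The weights raise the eigenvalues by at most $4\eta$. We can therefore choose a norm on $U_2$ in which the weighted constant matrix generates contraction at rate $\eta$. For $U$ we use the sum of the norms of its three parts.

For small $\|U\|$, the difference $\Lambda(Y,\Omega)-\Lambda(\Sigma_0,0)$ has norm at most

$$C\big(\|U\|+\|\Sigma-\Sigma_0\|_{r_0}+e^{-\eta\tau}\big).$$

If $r_0$ and $\|U\|$ are small enough, the first two contributions total less than $\eta$ and are absorbed by the contraction.

To bound the gradient terms, note that

$$\|Z\|^2\le Ce^{-4\eta\tau}\|U\|^2,\qquad \|E\|\le Ce^{-4\eta\tau}\|U\|,\qquad \|\partial_iV\|\le C\big(1+e^{\eta\tau}\|U\|'\big).$$

Hence

$$\|\mathcal G\|\le Ce^{-3\eta\tau}\|U\|\,(1+\|U\|').\tag{22}$$

No gradient term receives a weight larger than $e^{2\eta\tau}$. The remaining terms of (21), once weighted, are bounded by $Ce^{-\eta\tau}\|U\|$. The weight on $\ell-\bar\ell$ contributes a damping term, which we drop. Altogether,

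$$\frac d{d\tau}\|U\|\le Ce^{-\eta\tau}\|U\|+\big(\dot r+Ce^{-\eta\tau}\|U\|\big)\|U\|'.$$

Take $r(\tau)=\frac12r_0(1+e^{-\eta\tau})$. The last bracket is nonpositive as long as $C\|U\|\le\eta r_0/2$. By (20), $\|U(0)\|\le C\varepsilon^\mu$, so for small $\varepsilon$ this condition persists, and

$$\|U(\tau)\|_{r(\tau)}\le e^{C/\eta}\|U(0)\|_{r_0}\le C\varepsilon^\mu\qquad\text{for all }\tau\ge0.\tag{23}$$

On a bounded interval of $\tau$, the profile is bounded on a small polydisc about any real $x_0$, and $e^{-\eta\tau}$ is bounded below. The same differential inequality then holds with $\eta=1$ and a larger $C$. So (23) holds on bounded intervals with no assumption on $S(x_0)$.

**The strain and the singularity.** Integrating (11) and using (20) and (23),

$$\Big|\ln\frac N{\bar N}\Big|\le C\varepsilon e^{(\lambda-\kappa)s}\quad(s\le s_\varepsilon),\qquad \Big|\ln\frac N{\bar N}\Big|\le C\varepsilon^\mu(1+\tau)\quad(s\ge s_\varepsilon).\tag{24}$$

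The matrix $F=e^sE/N$ satisfies $\partial_sF=-YF$ and $F^TF=\exp(-h)$. For $s\le s_\varepsilon$ it is within $C\varepsilon^\mu$ of $\exp(-\bar h/2)$, by (20) and (24). Gronwall's inequality extends this to bounded $\tau$. Covering the compact set by finitely many polydiscs proves (i).

Under the hypotheses of (ii), $\bar N\le Ce^{-\lambda\tau}$, so (24) gives $\int_0^\infty|N-\bar N|\,ds\le C\varepsilon^\mu$. Also,

$$\int_s^\infty\bar N\,ds=\frac1\lambda\,\mathrm{arcsinh}\frac1\xi.\tag{25}$$

Setting $s=0$ proves (9).

On the polydisc of radius $r_0/4$, the estimates (22) and (23) show that $\Omega$ and $\partial_sY$ decay exponentially. Thus $Y$ converges exponentially to a limit $Y_\infty=\Sigma+O(\varepsilon^\mu)$. By (11), $q$ converges exponentially to $-\lambda_\infty$, where $\lambda_\infty=\lambda-\mathrm{tr}\,Y_\infty=\lambda+O(\varepsilon^\mu)$. It follows that

$$\frac{t_*-t}N\to\frac1{\lambda_\infty},\qquad -\ln(t_*-t)=\lambda_\infty s+O(1).$$

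With $\Theta=(I+Y)/N$ and (15), this proves the last two limits in (10).

For the first limit we use Levinson's theorem [11]: if $Y_\infty$ is diagonalizable and $Y-Y_\infty$ is integrable, then $\partial_sF=-YF$ has a fundamental matrix $(I+o(1))\exp(-sY_\infty)$. The eigenvalues of $h$ therefore differ by bounded amounts from those of $2sY_\infty$. Hence the first limit is $2|Y_\infty|/\lambda_\infty=h_*+O(\varepsilon^\mu)$, and (ii) is proved.

The singularity is not special to the normal observers. Causal curves obey $|dx/ds|\le C|E|$, so they move only $O(\varepsilon^\mu)$ after the time $s_\varepsilon$. Every future-inextendible timelike curve that is near $x_0$ at that time has finite remaining length, and $R$ diverges along it.

**The range of $\alpha$.** Since $\Sigma$ is traceless with $|\Sigma|^2=2w$, its eigenvalues satisfy $\Sigma_i^2\le4w/3$. Thus $|\Sigma_i|<(1+\lambda)/2$ whenever $16w/3<(1+\lambda)^2$, that is, when $3\alpha^2+14\alpha<1$. In this range $\lambda<1/3$, so $(1+\lambda)/2<1-\lambda$ and both inequalities in (8) hold. This is the first case of (iii).

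For a linearly polarized plane wave, $\psi$ is a function of $(s,x^3)$ times $\mathrm{diag}(1,-1,0)$. The equations and their truncations preserve translations and reflections in $x^1$ and $x^2$. Hence $Y$ and $E$ are diagonal, and the only independent components of $Z$ are $A_3$, $u_3$, $c_{311}$ and $c_{322}$. Here $\Sigma=\pm\sqrt w\,\mathrm{diag}(1,-1,0)$, and the eigenvalues of $\Lambda$ on these components are

$$-2\lambda,\qquad -(1+\lambda),\qquad -(1+\lambda\pm\sqrt w),\qquad -(1-\lambda).$$

All are negative for $\alpha<1/3$. The second stage used (8) only to ensure this negativity, so the second case follows.

For a circularly polarized standing wave, $\psi$ is a function of $s$ times $O\,\mathrm{diag}(1,-1,0)\,O^T$, where $O$ is a rotation about the $x^3$ axis through an angle proportional to $x^3$. The eigenvalues of $\Sigma$ are again $\pm\sqrt w$ and $0$. They satisfy (8) if $4w<(1+\lambda)^2$, that is, if $3\alpha^2+10\alpha<1$.

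Suppose instead that $4w>(1+\lambda)^2$. By symmetry this solution is a diagonal Bianchi VII$_0$ model. In the rotated frame, $u=A=0$, and the only independent structure functions are $n_1=c_{231}$ and $n_2=c_{312}$, both nonzero. They satisfy

$$\partial_s\ln|n_1|=P_{11}-P_{22}-P_{33},\qquad \partial_s\ln|n_2|=P_{22}-P_{11}-P_{33},\qquad N^2\,{}^{(3)}\!R=-\tfrac12(n_1-n_2)^2 .$$

If $(Y,\Omega)$ stayed sufficiently close to the profile for all $s$, these two rates would eventually be close to $\pm2\sqrt w-1-\lambda$. One of $n_1,n_2$ would then diverge and the other would tend to zero. This contradicts (13), whose other terms stay bounded. The theorem is proved. $\blacksquare$

Parts (i) and (ii) do not require purely tensor data. Suppose that $N(0)$ and $X(0)$ are changed by at most $\theta\varepsilon$ in the norm $\|\cdot\|_{r(0)}$, in any way compatible with the constraints. Then $W(0)=O(\theta\varepsilon+\varepsilon^2)$. For small $\theta$, the same proof applies with $\varepsilon^\mu$ replaced by $\varepsilon^\mu+\theta$.

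## 3 Conclusion

We have extended the amplification found in [1] from linear perturbations to inhomogeneous solutions of the full Brans-Dicke equations. The law $e^{3\alpha Ht}$ describes only the beginning of the process. Restoring $H$ and using (25), the profile that the solution follows is

$$|\bar h|=h_*\ln\coth\frac{3\alpha H(t_*-t)}2,\qquad h_*^2=\frac{8(1+3\alpha)}{3\alpha(1-\alpha)},$$

where $t$ and $t_*$ are measured along the profile. Its local expansion rate is $H\cosh(|\bar h|/h_*)$. A strain much larger than $h_*$ is therefore incompatible with a nearly constant expansion rate, and waves of amplitude $\varepsilon$ end the exponential phase after $(3\alpha)^{-1}\ln(1/\varepsilon)+O(1)$ e-folds.

In the cases listed in (iii), the amplification then becomes infinite at the finite time (9). For $\alpha<(2\sqrt{13}-7)/3$ all three directions expand without bound, so the endpoint is an anisotropic big rip. In General Relativity, by contrast, de Sitter space is nonlinearly stable [12].

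The proof uses analytic data. Apart from the linearly polarized case, it does not determine the final state where (8) fails, and it does not do so at zeros of $S$. The ghost-free models have $-3/2<\omega<-4/3$, which solar-system tests exclude for a constant coupling, so we make no claim of detectability today.
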